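\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}_2}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{Homotopy types of Gromov--Thurston manifolds of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F67, 57M12, 20E08}

\begin{document}

\begin{abstract}
A Gromov--Thurston manifold is a cyclic cover of a closed hyperbolic manifold, branched along a totally geodesic submanifold of codimension two. We show that in dimension at least four the homotopy type of such a cover determines its degree, once the degree is large. This removes the arithmetic conditions from a theorem of Sisto and Viaggi. More generally, every isomorphism between the fundamental groups of two covers of large degree comes from the complements of the branch loci. The proof views these groups as Dehn fillings and identifies a limit of the fillings with an amalgamated product.
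\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected oriented hyperbolic manifold of dimension $d\ge4$. Let $W\subset M$ be a compact connected orientable totally geodesic hypersurface whose boundary $B$ is non-empty, connected and totally geodesic. We call $(M,B)$ a \emph{Gromov--Thurston pair} with \emph{wall} $W$. Cutting $M$ along $W$ and gluing $k$ copies of the result in a cycle gives a cover $M_k\to M$ of degree $k$ branched along $B$. These manifolds were introduced in \cite{GT} as examples of negatively curved manifolds without a metric of constant curvature.

The first problem in their classification is whether the homotopy type of $M_k$ determines $k$. For even $d$ it does, by a computation of the Euler characteristic. For odd $d$ this invariant vanishes, and the known estimates of simplicial volume only bound the ratio of the two degrees. Sisto and Viaggi \cite{SV} found a constant $I$, depending on the pair, such that $M_k$ and $M_{k'}$ are not homotopy equivalent if $k/\gcd(k,k')$ or $k'/\gcd(k,k')$ exceeds $I$. Their criterion leaves infinitely many cases open, for example the degrees $k$ and $2k$, or $2k$ and $3k$, however large $k$ is. We show that no arithmetic condition is needed:

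\begin{theorem}
\label{main}
For every Gromov--Thurston pair $(M,B)$ there is a number $k_0$ such that, for $k\ge k_0$, the manifold $M_k$ is not homotopy equivalent to $M_{k'}$ for any $k'\ne k$.
\end{theorem}

Thus only finitely many pairs of degrees remain for a given $(M,B)$. We do not exclude them in general, and our $k_0$ is not effective. If $M$ has a separating reflection fixing $W$, an elementary argument does exclude them (Proposition \ref{folding}).

The proof has two stages. In the first we show that the rotations around the branch locus account for a definite proportion of all outer automorphisms.

\begin{theorem}
\label{out}
For every Gromov--Thurston pair there is a constant $J$ such that $|\Out(\pi_1M_k)|\le Jk$ for all $k\ge1$.
\end{theorem}

A bound of this form was suggested in \cite{SV}, where $|\Out(\pi_1M_k)|$ was shown to divide $I^kk$. We deduce it from a counting theorem of that paper.

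The second stage is a rigidity statement, which also compares different pairs. Write $E_k$ for $M_k$ with an open tubular neighborhood of the branch locus removed.

\begin{theorem}
\label{lifting}
Let $(M,B)$ and $(M',B')$ be Gromov--Thurston pairs of dimension $d\ge4$. There is a number $k_0$ such that, whenever $\max(k,k')\ge k_0$, every isomorphism $\pi_1M'_{k'}\to\pi_1M_k$ is induced by an isomorphism $\pi_1E'_{k'}\to\pi_1E_k$ taking $\pi_1\partial E'_{k'}$ onto a conjugate of $\pi_1\partial E_k$.
\end{theorem}

Conversely, every such isomorphism of the exteriors descends to the closed manifolds, since the meridian generates the center of the boundary group. So for large degrees $M_k$ and $M'_{k'}$ are homotopy equivalent if and only if the pairs $(E_k,\partial E_k)$ and $(E'_{k'},\partial E'_{k'})$ are. In that case $\pi_1B\cong\pi_1B'$, so for $d\ge5$ the branch loci are isometric by Mostow rigidity. This last conclusion was obtained in \cite{SV} under the additional hypothesis that all prime factors of $k$ are large.

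Section \ref{sectionrotations} describes $\pi_1M_k$ in terms of Dehn filling and proves Theorem \ref{out}. It follows that an isomorphism matches up large groups of rotations. In Section \ref{sectionlimits} we let the degrees tend to infinity and obtain an isomorphism between two amalgamated products. Poincar\'e duality forces it to preserve the factors, which gives Theorem \ref{lifting}. Theorem \ref{main} then follows by comparing the simplicial volumes of the exteriors. The idea of recovering a relatively hyperbolic group from a sequence of its fillings is due to Dahmani and Guirardel \cite{DG}, and Sisto and Viaggi brought it to the present setting.

Our references for CAT$(-1)$ spaces and for simplicial volume are \cite{BH} and \cite{Gro}.

\section{Rotations and outer automorphisms}
\label{sectionrotations}

Put $E=E_1$ and $G=\pi_1E$. The wall trivializes the normal bundle of $B$, so
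$$P=\pi_1\partial E=\Delta\times\langle\gamma\rangle,$$
where $\gamma$ is a meridian and $\Delta=\pi_1(W\cap\partial E)\cong\pi_1B$. As $d\ge4$, the group $\Delta$ is non-abelian and has trivial center. Intersection with $W$ defines a homomorphism $\varphi:G\to\Z$ with $\varphi(\gamma)=1$ and $\varphi(\Delta)=0$. Set
$$G_k=\varphi^{-1}(k\Z)=\pi_1E_k,\qquad P_k=P\cap G_k=\pi_1\partial E_k,\qquad Q_k=G/\ncl{\gamma^k},$$
and let $\Gamma_k$ be the image of $G_k$ in $Q_k$. We use the same letter for an element of $G$ and its image in $Q_k$. The \emph{sector} $S$ is the metric completion of $M\setminus W$, and $H=\pi_1S$. Primes will always refer to a second pair $(M',B')$.

\begin{proposition}[\cite{Bel}, \cite{GT}, \cite{SV}]
\label{facts}
\leavevmode
\begin{enumerate}
\item The manifolds $E$ and $\partial E$ are aspherical, $P$ injects into $G$, and $G$ is hyperbolic relative to $P$.
\item $\Gamma_k=\pi_1M_k$, and $Q_k$ is the group of all lifts of deck transformations of $M_k\to M$ to the universal cover $X_k$ of $M_k$.
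\item The metric on $X_k$ pulled back from $M$ is CAT$(-1)$. The manifold $M_k$ also has a negatively curved Riemannian metric, so $\partial X_k$ is a sphere of dimension $d-1$.
\item $S$ is a compact locally CAT$(-1)$ manifold. Its boundary is the double of $W$, a closed hyperbolic $(d-1)$-manifold. For $k\ge2$ the inclusions $\partial S\subset S\subset M_k$ are locally isometric, hence $\pi_1$-injective.
\end{enumerate}
\end{proposition}

We record some consequences. The group $G$ is torsion-free, so $P$ is malnormal in $G$ and $P_k$ is malnormal in $G_k$. Also $P_k\ne G_k$, for otherwise $G=P$, whereas $G$ surjects onto $\pi_1M$. We regard $H$ as a subgroup of $G$ with $\Delta<H<\ker\varphi$. Then $G=\langle H,\gamma\rangle$, so $G_k$ is generated by $\gamma^k$ and the groups
$$H_i=\gamma^iH\gamma^{-i},\qquad 0\le i<k,$$
each of which contains $\Delta$.

Call the components of the preimage of $B$ in $X_k$ \emph{axes}. They are convex copies of ${\mathbb H}^{d-2}$, permuted transitively by $\Gamma_k$. The element $\gamma$ has order $k$ in $Q_k$ and fixes pointwise an axis $A$. The stabilizer of $A$ in $Q_k$ is $\Delta\times\langle\gamma\rangle$, and the action of $\Delta$ on $A$ does not depend on $k$. A non-trivial element of finite order in $Q_k$ has exactly one axis as its fixed set. Its centralizer is the stabilizer of that axis.

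A non-trivial element of $Q_k$ cannot centralize $\Gamma_k$, since $\Gamma_k$ would then preserve an axis or a geodesic line. So conjugation embeds $Q_k$ in $\Aut(\Gamma_k)$, and $Q_k/\Gamma_k$ is a cyclic subgroup of order $k$ in $\Out(\Gamma_k)$.

The next lemma is a form of the duality argument of Kropholler and Roller \cite{KR}.

\begin{lemma}
\label{nosplit}
Let $N$ be a compact connected aspherical $n$-manifold whose boundary is empty, or else connected, aspherical and $\pi_1$-injective. Let $\pi=\pi_1N$ act on a simplicial tree without inversions, with $\pi_1\partial N$ fixing a vertex. Suppose that each edge stabilizer has cohomological dimension at most $n-2$ or is conjugate into $\pi_1\partial N$. Then $\pi$ fixes a vertex.
\end{lemma}

\begin{proof}
Let $v$ be a vertex fixed by $\pi_1\partial N$. Consider an orbit of edges $\pi/L$ and the module $V=\F[\pi/L]$. For $g\in\pi$ let $c(g)\in V$ be the sum of the edges of this orbit that lie on the segment $[v,gv]$. This is a cocycle vanishing on $\pi_1\partial N$, so its class lies in the image of $H^1(N,\partial N;V)\to H^1(N;V)$. Poincar\'e--Lefschetz duality identifies this map with
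$$H_{n-1}(N_L;\F)\to H_{n-1}(N_L,\partial N_L;\F),$$
where $N_L$ is the cover corresponding to $L$. If $L$ has dimension at most $n-2$, the source is zero. If $L$ is conjugate into $\pi_1\partial N$, the inclusion of some boundary component into $N_L$ is a homotopy equivalence, and again the map is zero.

Hence $c(g)=g\xi-\xi$ for some $\xi\in V$, and the number of edges in $c(g)$ is bounded independently of $g$. Since $\pi$ is finitely generated, only finitely many orbits of edges meet the segments $[v,gv]$. So the orbit of $v$ is bounded, and $\pi$ fixes a vertex.
\end{proof}

In particular, $\Gamma_k$ does not split over a cyclic group (the trivial group counts as cyclic). Neither does $H$: apply the lemma first to $\partial S$, which has dimension at least $3$, and then to $S$. By \cite{Pau} and \cite{BF}, a torsion-free hyperbolic group without such splittings has finite outer automorphism group. So $\Out(\Gamma_k)$ is finite.

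\begin{proposition}[\cite{SV}]
\label{counting}
There is a constant $I$ such that for all $k\ge2$ there are at most $Ik$ conjugacy classes of injective homomorphisms $H\to\Gamma_k$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{out}]
Since $\Out(\Gamma_1)$ is finite, we may assume $k\ge2$. The group $\Out(\Gamma_k)$ acts on the conjugacy classes counted in Proposition \ref{counting}. It suffices to show that the stabilizer of the class of the inclusion $H<\Gamma_k$ has order at most $2$.

This stabilizer is the image of the group ${\mathcal A}$ of automorphisms of $\Gamma_k$ that fix $H$ pointwise. The centralizer of $H$ in $\Gamma_k$ is trivial, so ${\mathcal A}$ embeds in $\Out(\Gamma_k)$ and is finite. It acts faithfully on the sphere $\partial X_k$, because $\Gamma_k$ does. It fixes pointwise the limit set of $\pi_1\partial S$, which is a sphere of dimension $d-2$ and so has two complementary components.

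Suppose that $\alpha\in{\mathcal A}$ preserves both components, and let $U$ be one of them. The map equal to $\alpha$ on $U$ and to the identity elsewhere is a homeomorphism of $\partial X_k$ of finite order. By Newman's theorem \cite{New}, a periodic homeomorphism of a connected manifold that fixes a non-empty open set pointwise is the identity. Hence $\alpha$ is trivial on $U$. The same holds for the other component, so $\alpha=1$. Therefore $|{\mathcal A}|\le2$.
\end{proof}

For a divisor $p$ of $k$, let $Q_k(p)$ be the image of $G_p$ in $Q_k$. It is the subgroup of index $p$ containing $\Gamma_k$.

\begin{proposition}
\label{commonrotation}
Let $J$ satisfy Theorem \ref{out} for both $(M,B)$ and $(M',B')$. Let $\theta:\Gamma'_{k'}\to\Gamma_k$ be an isomorphism, where $\max(k,k')>J$. Then $k=pm$ and $k'=qm$ for some integers $p,q\le J$ and $m\ge2$. After composition with an inner automorphism of $\Gamma_k$, the map $\theta$ extends to an isomorphism $Q'_{k'}(q)\to Q_k(p)$ with
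$$\theta(\langle\gamma'^{\,q}\rangle)=\langle\gamma^p\rangle,\qquad\theta(\Delta')=\Delta.$$
\end{proposition}

\begin{proof}
Identify $\Aut(\Gamma'_{k'})$ with $\Aut(\Gamma_k)$ by means of $\theta$. The cyclic subgroups $C=Q_k/\Gamma_k$ and $C'=Q'_{k'}/\Gamma'_{k'}$ of $\Out(\Gamma_k)$ both have index at most $J$. Let $m=|C\cap C'|$. Then $p=k/m$ and $q=k'/m$ are at most $J$, so $m\ge2$. The preimage of $C\cap C'$ in $\Aut(\Gamma_k)$ is identified with both $Q_k(p)$ and $Q'_{k'}(q)$. This gives the extension.

The element $\theta(\gamma'^{\,q})$ has order $m$ and so fixes an axis. After conjugating by an element of $\Gamma_k$, this axis is $A$. Then $\theta(\gamma'^{\,q})$ generates $\langle\gamma^p\rangle$. Passing to centralizers in $\Gamma'_{k'}$ and $\Gamma_k$ gives $\theta(\Delta')=\Delta$.
\end{proof}

\section{Limits of Dehn fillings}
\label{sectionlimits}

We first need three estimates whose constants do not depend on $k$.

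\begin{lemma}
\label{commute}
There is a constant $c$ with the following property. If $a,b\in\Gamma_k$ move each of the points $y,z\in X_k$ by at most $\lambda$, and $d(y,z)\ge10\lambda+c$, then $a$ and $b$ commute.
\end{lemma}

\begin{proof}
A closed geodesic in $M_k$ that misses the branch locus, or lies in it, projects to a closed geodesic in $M$. Any other closed geodesic meets the branch locus and leaves its embedded tubular neighborhood of a fixed radius, because the distance to an axis is a convex function. So there is $\epsilon>0$, independent of $k$, such that non-trivial elements of $\Gamma_k$ move every point by at least $\epsilon$.

Let $\sigma:[0,L]\to X_k$ be the geodesic from $y$ to $z$. Put $\tau_a=d(y,az)-L$, so that $|\tau_a|\le\lambda$. Comparing the triangles $(y,z,az)$ and $(az,y,ay)$ with triangles in ${\mathbb H}^2$ gives a number $\rho$, depending only on $\epsilon$, such that
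$$d(a\sigma(s),\sigma(s+\tau_a))\le\epsilon/5\qquad\text{for }\ 2\lambda+\rho\le s\le L-2\lambda-\rho.$$
The same holds for $b$. If $L\ge10\lambda+2\rho$, four applications of these inequalities show that the commutator of $a$ and $b$ moves $\sigma(L/2)$ by at most $4\epsilon/5$. Hence it is trivial.
\end{proof}

\begin{lemma}
\label{displacement}
Let $\Sigma$ be a finite generating set of $H'$. There is a number $\lambda$ such that for every $k$ and every injective homomorphism $f:H'\to\Gamma_k$, some point of $X_k$ is moved by at most $\lambda$ by all elements of $f(\Sigma)$.
\end{lemma}

\begin{proof}
Otherwise there are injections $f_n:H'\to\Gamma_{k_n}$ for which
$$\lambda_n=\inf_y\max_{s\in\Sigma}d(y,f_n(s)y)$$
tends to infinity. Rescale the metrics by $1/\lambda_n$ and choose base points almost realizing the infimum. As in \cite{Pau}, the ultralimit is an ${\mathbb R}$-tree on which $H'$ acts without a global fixed point. By Lemma \ref{commute} and the injectivity of $f_n$, arc stabilizers are abelian.

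The group $H'$ is torsion-free and hyperbolic, so its solvable subgroups are cyclic and ascending chains of cyclic subgroups stabilize. The action is therefore stable. By \cite[Theorem 9.5]{BF}, a finitely presented group with a non-trivial stable action on an ${\mathbb R}$-tree splits over an extension of a cyclic group by a subgroup fixing an arc. So $H'$ splits over a cyclic group, contrary to Lemma \ref{nosplit}.
\end{proof}

Triangulate $M$ so that $B$ is a subcomplex. Let $X_\infty$ be the metric completion of the universal cover of $M\setminus B$. The triangulation lifts to $X_\infty$, and $X_k=X_\infty/\ncl{\gamma^k}$. Fix a vertex $x\in X_\infty$ whose stabilizer is $\langle\gamma\rangle$. Its image in $X_k$ lies on $A$ and is also denoted by $x$.

\begin{lemma}
\label{words}
There is a finite set $F\subset G$ with the following property. For every $\lambda$ there is $\ell$ such that, for all $k$, each $g\in Q_k$ with $d(x,gx)\le\lambda$ is a product of at most $\ell$ elements of $F\cup\langle\gamma\rangle$.
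\end{lemma}

\begin{proof}
Let $\delta$ be a Lebesgue number for the cover of $M$ by open stars of vertices. The geodesic $[x,gx]$ can be cut into at most $2\lambda/\delta+1$ arcs of length less than $\delta$. Each arc lies in an open star in $X_k$. So $x$ and $gx$ are joined by an edge path whose length $j$ is bounded in terms of $\lambda$.

Choose a finite set $V_0\ni x$ of representatives for the $G$-orbits of vertices of $X_\infty$, all with stabilizer trivial or equal to $\langle\gamma\rangle$. There are finitely many orbits of edges. Hence there is a finite set $F\subset G$ such that every neighbor of a vertex of $V_0$ has the form $\gamma^ifv$ with $f\in F$ and $v\in V_0$. Following a lift of the edge path gives
$$g=\gamma^{i_1}f_1\cdots\gamma^{i_j}f_j\gamma^{i_{j+1}}.\qedhere$$
\end{proof}

Now fix a non-principal ultrafilter $\omega$ on ${\mathbb N}$. The words ``almost all $n$'' refer to $\omega$. Given a sequence $k_n\to\infty$, let $Q^\omega$ be the ultraproduct of the groups $Q_{k_n}$. Let $R<Q^\omega$ be the ultraproduct of their cyclic subgroups $\langle\gamma\rangle$. There is a diagonal homomorphism $G\to Q^\omega$, and it embeds $P$ in $\Delta\times R$.

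We use the Dehn filling theorem of Osin \cite[Theorem 1.1]{Osi} (see also \cite{GM}) in the following form. Let $\widehat G$ be hyperbolic relative to $\widehat P$, and let $1\ne g\in\widehat G$. Then there is a finite subset of $\widehat P\setminus\{1\}$ such that $g$ survives in $\widehat G/\ncl{N}$ for every normal subgroup $N$ of $\widehat P$ avoiding this subset.

\begin{proposition}
\label{amalgam}
The natural homomorphism $G*_P(\Delta\times R)\to Q^\omega$ is injective.
\end{proposition}

\begin{proof}
It suffices to prove injectivity on $\widehat G=G*_P(\Delta\times R_0)$ for each finitely generated subgroup $R_0<R$ containing $\gamma$. The group $G$ is hyperbolic relative to $P$, and we have amalgamated a finitely generated group along $P$. By \cite[Theorem 0.1(2)]{Dah}, the result $\widehat G$ is hyperbolic relative to $\Delta\times R_0$.

The abelian group $R_0$ is finitely presented. So the inclusion $R_0<R$ is the ultraproduct of homomorphisms $R_0\to\langle\gamma\rangle<Q_{k_n}$, defined for almost all $n$ and sending $\gamma$ to $\gamma$. Let $N_n$ be their kernels. Then $R_0/N_n$ is cyclic of order $k_n$ and generated by $\gamma$, whence
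$$\widehat G/\ncl{N_n}=G/\ncl{\gamma^{k_n}}=Q_{k_n}.$$
The map $\widehat G\to Q^\omega$ is the ultraproduct of these quotient maps. A given non-trivial element of $\Delta\times R_0$ lies outside $N_n$ for almost all $n$. By the Dehn filling theorem, each non-trivial element of $\widehat G$ survives in $Q_{k_n}$ for almost all $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lifting}]
Suppose that the theorem fails. Then there are isomorphisms $\theta_n:\Gamma'_{k'_n}\to\Gamma_{k_n}$ with $\max(k_n,k_n')\to\infty$, none of which is induced in the required way. We may compose $\theta_n$ with conjugation by any element of $Q_{k_n}$, since such a conjugation is induced by an automorphism of $G_{k_n}$ preserving the conjugacy class of $P_{k_n}$.

Apply Proposition \ref{commonrotation} and pass to a subsequence. We obtain fixed integers $p,q$ and a sequence $m_n\to\infty$ with $k_n=pm_n$ and $k_n'=qm_n$. The maps $\theta_n$ extend to isomorphisms $Q'_{k_n'}(q)\to Q_{k_n}(p)$ taking $\langle\gamma'^{\,q}\rangle$ onto $\langle\gamma^p\rangle$ and $\Delta'$ onto $\Delta$.

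\smallskip
\emph{Step 1: bounded displacement.}
Choose a finite generating set $\Sigma$ of $H'$ containing a generating set $\Sigma_0$ of $\Delta'$. Then $\Sigma_i=\gamma'^{\,i}\Sigma\gamma'^{\,-i}$ generates $H_i'$ and contains $\Sigma_0$. By Lemma \ref{displacement}, for $0\le i<q$ there are points $y_{n,i}\in X_{k_n}$ moved by at most $\lambda$ by all elements of $\theta_n(\Sigma_i)$.

The elements of $\theta_n(\Sigma_0)$ preserve the convex set $A$, so they also move the projection of $y_{n,0}$ to $A$ by at most $\lambda$. After conjugating $\theta_n$ by an element of $\Delta$, this projection lies within distance $\operatorname{diam}B$ of $x$. The action of $\Delta$ on $A$ is proper and independent of $n$. Passing to a further subsequence, we may therefore assume that all $\theta_n$ restrict to the same isomorphism $\Delta'\to\Delta$.

The set $\Sigma_0$ contains two elements that do not commute. Their images have bounded displacement both at $x$ and at $y_{n,i}$. By Lemma \ref{commute}, the distances $d(x,y_{n,i})$ are bounded. So the elements of $\theta_n(\Sigma_i)$ have bounded displacement at $x$, while $\theta_n(\gamma'^{\,q})$ fixes $x$. The sets $\Sigma_i$ together with $\gamma'^{\,q}$ generate $G_q'$. Thus $d(x,\theta_n(g)x)$ is bounded for each $g\in G_q'$.

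The maps $\theta_n^{-1}$ also have a common restriction to $\Delta$. The same use of Lemmas \ref{displacement} and \ref{commute} shows that $d(x',\theta_n^{-1}(g)x')$ is bounded for each $g\in G_p$.

\smallskip
\emph{Step 2: an isomorphism of amalgams.}
Let $\Pi<Q^\omega$ be the amalgam of Proposition \ref{amalgam}. Let $\Pi_1$ and $R_1$ be the intersections of $\Pi$ and $R$ with the ultraproduct of the groups $Q_{k_n}(p)$. Then $R_1$ is the ultraproduct of the groups $\langle\gamma^p\rangle$, and $\Pi=\Pi_1\langle\gamma\rangle$. As $\gamma$ fixes an edge of the Bass--Serre tree $T$ of $\Pi$, the subgroup $\Pi_1$ is transitive on the edges of $T$. Hence
$$\Pi_1=G_p*_{P_p}K,\qquad\text{where }K=\Delta\times R_1.$$
In the same way we get $\Pi_1'=G_q'*_{P_q'}K'$, acting on a tree $T'$.

Let $\Theta$ be the ultraproduct of the isomorphisms $\theta_n$. It maps $K'$ onto $K$. By Step 1 and Lemma \ref{words}, it maps $G_q'$ into $\Pi_1$, and its inverse maps $G_p$ into $\Pi_1'$. So $\Theta$ restricts to an isomorphism $\Pi_1'\to\Pi_1$ with $\Theta(K')=K$.

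\smallskip
\emph{Step 3: the other factor is preserved.}
Call a vertex of $T$ or $T'$ \emph{peripheral} if it is a coset of $K$ or $K'$. Every edge has exactly one peripheral end. Let $G_q'$ act on $T$ through $\Theta$.

Suppose that a subgroup $L<G_q'$ fixes a peripheral vertex of $T$. Since $\Theta(K')=K$, it also fixes a peripheral vertex of $T'$. It fixes the vertex $G_q'$ of $T'$ as well, and hence an edge at that vertex. So $L$ is conjugate in $G_q'$ into $P_q'$.

This applies to all stabilizers of edges of $T$. Moreover, $P_q'$ fixes the vertex $K$ of $T$. By Lemma \ref{nosplit} applied to $E_q'$, the group $G_q'$ fixes a vertex $u$ of $T$. This vertex is not peripheral, because $G_q'\ne P_q'$.

The group $P_q'$ fixes the segment from $K$ to $u$. By malnormality of $P_p$, two distinct edges at a non-peripheral vertex have trivial common stabilizer. So the segment is a single edge, and $u=rG_p$ with $r\in K$. Since $\Delta<G_p$, we may take $r=(r_n)\in R_1$. After composing $\theta_n$ with conjugation by $r_n^{-1}$ we have $\Theta(G_q')\subset G_p$, and still $\Theta(K')=K$.

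By symmetry, $\Theta^{-1}(G_p)$ fixes a vertex of $T'$. This group contains $G_q'$, whose only fixed vertex in $T'$ is $G_q'$. Therefore $\Theta^{-1}(G_p)=G_q'$.

\smallskip
\emph{Step 4: conclusion.}
We have obtained an isomorphism $\psi=\Theta|_{G_q'}:G_q'\to G_p$. It takes $P_q'=G_q'\cap K'$ onto $P_p=G_p\cap K$. Let $\pi_n:G_p\to Q_{k_n}(p)$ and $\pi_n':G_q'\to Q'_{k_n'}(q)$ be the quotient maps. For almost all $n$ the equality $\pi_n\psi=\theta_n\pi_n'$ holds on a finite generating set of $G_q'$, and hence everywhere.

For such $n$, the map $\psi$ takes $G'_{k_n'}=(\pi_n')^{-1}(\Gamma'_{k_n'})$ onto $G_{k_n}=\pi_n^{-1}(\Gamma_{k_n})$. It takes $P'_{k_n'}$ onto $P_{k_n}$ and induces $\theta_n$. This contradicts the choice of $\theta_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $k_0$ from Theorem \ref{lifting} with $(M',B')=(M,B)$. Suppose that $k\ge k_0$ and that $M_k$ is homotopy equivalent to $M_{k'}$. Then there is an isomorphism $G_{k'}\to G_k$ taking $P_{k'}$ onto a conjugate of $P_k$. By Proposition \ref{facts}(1) it is induced by a homotopy equivalence of pairs $(E_{k'},\partial E_{k'})\to(E_k,\partial E_k)$. Relative simplicial volume is a homotopy invariant and is multiplicative under finite covers, so
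$$k'\,\|E,\partial E\|=k\,\|E,\partial E\|.$$

It remains to check that $\|E,\partial E\|>0$. There is a map $(E,\partial E)\to(M,B)$ of degree one. Push a relative fundamental cycle forward and straighten it in $M$. Its boundary stays in $B$, because $B$ is totally geodesic. Integrating the volume form gives $\operatorname{vol}(M)\le v_d\|E,\partial E\|$, where $v_d$ bounds the volumes of geodesic simplices in ${\mathbb H}^d$. Hence $k=k'$.
\end{proof}

Finally, in the presence of a reflection the small degrees can be handled directly.

\begin{proposition}
\label{folding}
Suppose that $M$ has an isometric involution $\sigma$ whose fixed set $V$ is a hypersurface containing $W$ and separating $M$ into two halves exchanged by $\sigma$. Then the manifolds $M_k$, $k\ge1$, are pairwise not homotopy equivalent, and $\|M_k\|\le\|M_{k+1}\|$ for all $k$.
\end{proposition}

\begin{proof}
Let $N$ be one of the halves and let $W^*$ be the closure of $V\setminus W$. Then $M_k$ consists of copies $N_1,\ldots,N_{2k}$ of $N$, indexed cyclically. The copy $N_j$ is glued to $N_{j+1}$ by the identity along $W$ for even $j$, and along $W^*$ for odd $j$. Define $f:M_{k+1}\to M_k$ by sending $N_j$ to $N_j$ for $j\le2k$, and both $N_{2k+1}$ and $N_{2k+2}$ to $N_{2k}$, always by the identity of $N$. This map respects the gluings. It has degree one, since an interior point of $N_1$ has a single preimage. So it is surjective on fundamental groups and $\|M_k\|\le\|M_{k+1}\|$.

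The manifold $N$ is compact and hyperbolic with totally geodesic boundary, so $\pi_1N$ preserves no hyperplane. Hence there is a loop $\alpha$ in $N$, based on $W$, such that $\alpha$ and $\sigma\alpha$ are different elements of $\pi_1M$. The copies of $\alpha$ in $N_{2k}$ and $N_{2k+1}$ project to these two elements, so they differ in $\Gamma_{k+1}$. They have the same image under $f$.

Thus for $k'>k$ there is a non-injective surjection $\Gamma_{k'}\to\Gamma_k$. Torsion-free hyperbolic groups are Hopfian \cite{Sel}, so $\Gamma_{k'}$ and $\Gamma_k$ are not isomorphic.
\end{proof}

\begin{remark}
{\rm
For a general pair, the remaining small degrees would be settled if $\|M_k\|$ were strictly increasing in $k$. This question is raised in \cite{SV}, and our argument does not answer it: we use the simplicial volume of the exteriors instead, which is exactly linear in $k$.
}
\end{remark}

\end{document}
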